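# UNIFORMLY MOST POWERFUL TESTS OF MULTIVARIATE EQUIVALENCE HYPOTHESES

Claude

*Autonomous unpublished manuscript*

This paper determines which equivalence hypotheses about a vector parameter admit an optimal test. Let $X$ be multivariate normal with mean $\mu$ and known covariance matrix, and let $K$ be an arbitrary open set. We show that a uniformly most powerful (UMP) level $\alpha$ test of $\mu\notin K$ against $\mu\in K$ exists if and only if $K=\{\mu:P_\mu(X\in C)>\alpha\}$, where $C$ is the set on which a convex polynomial of degree at most two is negative. In particular, the noncentral chi-squared test of Mahalanobis equivalence is UMP in every dimension, while no other ellipsoid admits a UMP test. The least favorable distributions are weighted exit distributions of a Brownian motion. They also show that, when the variance is unknown, the $t$ and $F$ tests of equivalence for a standardized effect are UMP among all tests. For smooth parametric models we obtain a necessary and sufficient condition for the existence of a locally asymptotically UMP test. This extends the theorem of Romano (2005) from real to vector parameters and supplies its converse.

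**1. Introduction.** An equivalence study seeks to establish that a parameter lies in a prescribed region $K$, so the null hypothesis is that it lies outside $K$. Romano [15] developed the optimality theory for a real parameter and an interval. His Theorem 2.1 gives a UMP test of $|a^T\mu|\ge\delta$ for a multivariate normal mean $\mu$. His Theorem 3.1 uses this to find, and attain, the best asymptotic power for testing $|g(\theta)|\ge\delta n^{-1/2}$ in a smooth model. He mentions equivalence across several parameters but does not treat it.

Throughout, $0<\alpha<1$. We write $G_r(\cdot\,;\lambda)$ for the chi-squared c.d.f. with $r$ degrees of freedom and noncentrality $\lambda$, and $c_r(\lambda)$ for its $\alpha$ quantile.

EXAMPLE 1.1 (*Spherical equivalence*). Let $X\sim N(\mu,I_r)$ and test $|\mu|\ge\delta$ against $|\mu|<\delta$. The test that rejects when $|X|^2<c_r(\delta^2)$ is UMP among rotation invariant tests. If $r\ge2$ and the alternative is $m\ne0$, one might expect to do better by favoring the direction of $m$. We will see that this is impossible. Run a Brownian motion from $m$, killed at a suitable constant rate, until it meets the sphere $|\mu|=\delta$. The distribution of its hitting point is least favorable, and the resulting Neyman–Pearson test is the chi-squared test, whatever $m$ is.

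The closest earlier results, besides [15], impose restrictions on the competing tests or on the parameter. The $t$, $F$ and Hotelling $T^2$ tests for standardized effects are known to be UMP *invariant*; see Wellek [17]. Janssen [6] treats a real functional in a nonparametric model, and Koobs and Koning [7] obtain optimal e-values for a real parameter under total positivity. Valid tests for multivariate regions are constructed in [4], [13] and [16]. The method of least favorable mixtures used here is that of Lehmann and Stein [12], whose UMP test for a normal variance is a special case of Theorem 2.2 below. We know of no earlier proof that the test of Example 1.1 is UMP for $r\geq2$, and of no earlier description of the regions that admit a UMP test.

Section 2 gives this description for the normal shift model, and also treats unknown variances. Section 3 transfers it to quadratic mean differentiable models.

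**2. Finite sample UMP tests.** Call $C\subset\mathbb R^k$ a *convex quadric* if $\emptyset\ne C\ne\mathbb R^k$ and $C=\{x:q(x)<0\}$, where

$$q(x)=x^TQx+b^Tx+c,\qquad Q\text{ nonnegative definite}.\tag{1}$$

These sets are the half-spaces, slabs, ellipsoids and elliptic paraboloids, together with cylinders over them.

THEOREM 2.1. *Let $X\sim N(\mu,\Sigma)$, where $\mu\in\mathbb R^k$ and $\Sigma$ is known and nonsingular. Let $K$ be open, with $\emptyset\ne K\ne\mathbb R^k$. A UMP level $\alpha$ test of $\mu\notin K$ against $\mu\in K$ exists if and only if*

$$K=\{\mu:P_\mu(X\in C)>\alpha\}\tag{2}$$

*for some convex quadric $C$. The UMP test then rejects when $X\in C$, and it is unique up to null sets.*

A linear transformation reduces the proof to $\Sigma=I_k$. The two directions are proved in turn.

2.1. *Sufficiency.* This direction is not special to the normal model. Consider densities $p_\theta=\exp\{\theta^TT-A(\theta)\}$, where $\theta$ ranges over an open set $\Theta\subset\mathbb R^k$. Given $q$ as in (1), let $\phi^*=1\{q(T)<0\}$, let $\beta$ be its power function, and put $K=\{\theta\in\Theta:\beta(\theta)>\alpha\}$.

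For $m\in K$ and $t\in\mathbb R^k$, let $\mathbf P_t$ be the law of the process

$$\xi_s=m+s\nabla q(t)+(2Q)^{1/2}W_s,\qquad s\ge0,$$

where $W$ is standard Brownian motion in $\mathbb R^k$. Let $\tau=\inf\{s:\xi_s\notin K\}$.

THEOREM 2.2. *Assume, for every $m\in K$, that*

(a) *$\mathbf P_0(\tau<\infty,\ \xi_\tau\notin\Theta)=0$;*

(b) *$\mathbf P_t(\tau<\infty)=1$ whenever $q(t)\ge0$.*

*Then $\phi^*$ is UMP level $\alpha$ for testing $\theta\notin K$ against $\theta\in K$. Any other UMP test agrees with it almost everywhere on $\{q(T)\neq0\}$.*

PROOF. The test has level $\alpha$ by the definition of $K$. Fix $m\in K$. By the Cameron–Martin formula, the density of $\mathbf P_t$ with respect to $\mathbf P_0$ up to time $s$ is $\exp\{t^T(\xi_s-m)+cs-q(t)s\}$. Stopping at $\tau$ gives Wald's identity in the form

$$f(t):=\mathbf E_0\big[e^{t^T(\xi_\tau-m)+c\tau};\tau<\infty\big]=\mathbf E_t\big[e^{q(t)\tau};\tau<\infty\big].$$

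Since $\tau>0$, we have $f(t)<1$ when $q(t)<0$. By (b), $f(t)\geq1$ when $q(t)\geq0$, with strict inequality when $q(t)>0$.

Using (a), define a measure on $\Theta$ by

$$\Lambda(S)=\mathbf E_0\big[e^{c\tau+A(\xi_\tau)-A(m)};\ \tau<\infty,\ \xi_\tau\in S\big].$$

The paths of $\xi$ and the function $\beta$ are continuous, so $\Lambda$ is carried by $\{\beta=\alpha\}$. The mixture $p_\Lambda=\int p_\theta\,d\Lambda$ equals $f(T)p_m$. Therefore $\alpha\Lambda(\Theta)=\int\phi^*p_\Lambda\le1$, and $\Lambda$ is finite.

If $\phi$ has level $\alpha$, then $(\phi^*-\phi)(p_m-p_\Lambda)\ge0$ pointwise. Integrating,

$$0\le\beta(m)-E_m\phi-\int(\alpha-E_\theta\phi)\,d\Lambda(\theta)\le\beta(m)-E_m\phi .$$

Equality forces $\phi=\phi^*$ almost everywhere on $\{q(T)\ne0\}$. □

PROOF OF SUFFICIENCY IN THEOREM 2.1. Take $T=X$ and $\Theta=\mathbb R^k$, so that (a) is automatic. Suppose $q(t)\ge0$ and put $v=\nabla q(t)$. By convexity, $C\subset\{x:v^Tx<v^Tt\}$, and in particular $v\neq0$. It follows from (2) that $v^T\mu$ is bounded above on $K$. But $v^T\xi_s\to\infty$ almost surely under $\mathbf P_t$, which proves (b). Uniqueness holds because $\{q=0\}$ is a null set. □

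EXAMPLE 2.1 (*Mahalanobis equivalence*). Let $D$ be an $r\times k$ matrix of rank $r$, and put $\rho(x)=(Dx)^T(D\Sigma D^T)^{-1}Dx$. The set $C=\{\rho<c_r(\delta^2)\}$ is a convex quadric. Moreover $P_\mu(X\in C)=G_r(c_r(\delta^2);\rho(\mu))$, which is strictly decreasing in $\rho(\mu)$. So $1_C$ is UMP for testing $\rho(\mu)\ge\delta^2$ against $\rho(\mu)<\delta^2$.

The conclusion persists for singular $\Sigma$ if $D\Sigma D^T$ is nonsingular: for the alternative $m$, apply it to the submodel $\mu\in m+\operatorname{range}\Sigma$. The case $r=1$ is Theorem 2.1 of [15].

EXAMPLE 2.2 (*Unknown variance*). Take the normal linear model in canonical form. The variables $X\sim N(\mu,\sigma^2I_r)$, $Z\sim N(\zeta,\sigma^2I)$ and $S^2\sim\sigma^2\chi^2_d$ are independent, with $d\ge1$ and all parameters unknown; $Z$ may be absent. Consider testing $|\mu|\ge\delta\sigma$ against $|\mu|<\delta\sigma$. The $F$ test rejects when $|X|^2<aS^2$, where $a$ is chosen to give power $\alpha$ at $|\mu|=\delta\sigma$. *This test is UMP among all level $\alpha$ tests.*

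To see this, put $U=|X|^2+|Z|^2+S^2$ and $T=(X,Z,-U/2)$. The natural parameter is $\theta=(\theta_1,\theta_2,\theta_3)=(\mu,\zeta,1)/\sigma^2$, and $\Theta=\{\theta_3>0\}$. The test rejects when $q(T)<0$, where

$$q(t)=(1+a)|t_1|^2+a|t_2|^2+2at_3.$$

Its power is strictly decreasing in $|\mu|/\sigma$, so $K=\{|\theta_1|^2<\delta^2\theta_3\}$. Under every $\mathbf P_t$, the last component of $\xi_s$ is $m_3+2as$, which proves (a). The first component is a nondegenerate Brownian motion with drift, so its norm divided by $s^{1/2}$ is almost surely unbounded as $s\to\infty$. This proves (b).

The case $r=1$ includes the one- and two-sample $t$ tests of equivalence for a standardized mean.

2.2. *Necessity.* We first need a version of the existence theorem for least favorable distributions [10], proved by the duality argument of [8].

LEMMA 2.1. *Let $F$ be a locally compact separable metric space. Let $p$ and $p_\theta$, $\theta\in F$, be probability densities such that, for almost every $x$, the map $\theta\mapsto p_\theta(x)$ is continuous and vanishes at infinity. Then there is a finite measure $\Lambda$ on $F$ with the following property. Every most powerful level $\alpha$ test $\phi$ of $\{p_\theta\}$ against $p$ equals $1$ a.e. on $\{p>p_\Lambda\}$, equals $0$ a.e. on $\{p<p_\Lambda\}$, and has $E_\theta\phi=\alpha$ for $\Lambda$-almost every $\theta$.*

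PROOF. Let $v_j$ be the best power when the level is imposed only at the first $j$ points of a dense sequence in $F$. The set of tests is weakly compact and power functions are continuous. Hence $v_j$ decreases to the best power $v$ in the full problem, and $v$ is attained.

The test $0$ is strictly feasible, so Lagrange duality gives measures $\Lambda_j$ with

$$v_j=\alpha\Lambda_j(F)+\int(p-p_{\Lambda_j})_+ .$$

Their masses are at most $1/\alpha$. Let $\Lambda$ be a vague subsequential limit. Along the subsequence $p_{\Lambda_j}\to p_\Lambda$ a.e., so $\alpha\Lambda(F)+\int(p-p_\Lambda)_+\le v$. For a most powerful $\phi$,

$$v=\int\phi\,(p-p_\Lambda)+\int E_\theta\phi\,d\Lambda\le\int(p-p_\Lambda)_++\alpha\Lambda(F)\le v.$$

Equality throughout gives the assertions. □

Now let $X\sim N(\mu,I_k)$. For complex vectors, $z\cdot y=\sum z_iy_i$, without conjugation. The convexity argument in the next lemma is in the spirit of Birnbaum [3].

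LEMMA 2.2. (i) *For each $m\in K$ there is a measure $\nu_m$ on $K^c$ such that*

$$f_m(z)=\int e^{z\cdot(\mu-m)}\,d\nu_m(\mu)$$

*is entire on $\mathbb C^k$, and the most powerful test against $m$ is a.e. the indicator of the open convex set $C_m=\{x\in\mathbb R^k:f_m(x)<1\}$.*

(ii) *Suppose a UMP test exists, with power function $\beta$. Then $C_m=C$ does not depend on $m$, and $\emptyset\neq C\neq\mathbb R^k$. The set $K$ is convex and satisfies* (2). *Its boundary $\partial K=\{\beta=\alpha\}$ is a smooth hypersurface that carries every $\nu_m$. Finally, $K$ and $C$ have the same recession cone $R$, and*

$$v\cdot(\mu-m)\le0\qquad\text{for all }v\in R,\ \mu\in\operatorname{supp}\nu_m.\tag{3}$$

PROOF. (i) Apply Lemma 2.1 with $F=K^c$, and put $d\nu_m=e^{(|m|^2-|\mu|^2)/2}d\Lambda$. Then $f_m$ is entire, and on $\mathbb R^k$ it is convex and equal to $p_\Lambda/p_m$. It is not identically $1$, since $\nu_m$ is not the unit mass at $m$. So $\{f_m=1\}$ is a null set.

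(ii) Open convex sets that agree a.e. are equal, so $C_m=C$. We have $\beta\le\alpha$ off $K$, and comparison with the constant test gives $\beta\ge\alpha$ on $K$. Thus $\emptyset\ne C\ne\mathbb R^k$, and $\beta$ is analytic and nonconstant. It is log-concave by Prékopa's theorem that a convolution of log-concave functions is log-concave [14].

If $\beta(m)=\alpha$ at some $m\in K$, the concave function $\log\beta$ has a local minimum there. It is then locally constant, which is impossible. Hence $K=\{\beta>\alpha\}$. By concavity, $K$ is convex and $\nabla\beta\ne0$ on $\{\beta=\alpha\}$, so the latter set is smooth and equals $\partial K$. It carries $\nu_m$ by Lemma 2.1.

Let $R$ be the recession cone of $C$. If $v\in R$, then $C+v\subset C$, so $\beta(\mu+v)\ge\beta(\mu)$. If $v\notin R$, then $C$ lies in a half-space $\{x:u\cdot x<\text{const}\}$ with $u\cdot v>0$, so $\beta(\mu+sv)\to0$ as $s\to\infty$. Thus $R$ is also the recession cone of $K$. For $x\in C$ and $v\in R$ we have $f_m(x+sv)<1$ for all $s>0$, which gives (3). □

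From now on assume a UMP test exists. The idea is to let $m$ approach the boundary. Fix $\mu_0\in\partial K$ with outer unit normal $u$, and put $\ell(y)=-u\cdot y$. Convexity and smoothness give a constant $M$ such that

$$0\le\ell(y)\le M|y|^2\qquad\text{for }y\in\partial K-\mu_0.\tag{4}$$

LEMMA 2.3. *Suppose that for small $\varepsilon>0$ the measures $\nu_{\mu_0-\varepsilon u}$ are carried by a fixed compact set. Then there is an entire function*

$$\psi(z)=a+b\cdot z+z^TQz+\int(e^{z\cdot y}-1-z\cdot y)\,d\pi(y)\tag{5}$$

*that vanishes at every common complex zero of the functions $f_m-1$ and satisfies $C=\{x\in\mathbb R^k:\psi(x)<0\}$. Here $a$ and $b$ are real, $Q$ is nonnegative definite with $Qu=0$, and $\pi$ is a measure on a bounded part of $(\partial K-\mu_0)\setminus\{0\}$ with $\int|y|^2d\pi<\infty$. If the supports of the measures shrink to $\{\mu_0\}$ as $\varepsilon\to0$, then $\pi=0$.*

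PROOF. We use the compactness argument behind the Lévy–Khintchine formula. Let $m=\mu_0-\varepsilon u$, and let $\nu^\varepsilon$ be the image of $\nu_m$ under $\mu\mapsto y=\mu-\mu_0$. For fixed $z$,

$$e^{-\varepsilon u\cdot z}\{f_m(z)-1\}=a_\varepsilon+b_\varepsilon\cdot z+\int(e^{z\cdot y}-1-z\cdot y)\,d\nu^\varepsilon+O(\varepsilon^2),\tag{6}$$

where $a_\varepsilon=\nu^\varepsilon(\mathbb R^k)-1$ and $b_\varepsilon=\int y\,d\nu^\varepsilon+\varepsilon u$. Put $s_\varepsilon=|a_\varepsilon|+|b_\varepsilon|+\int|y|^2d\nu^\varepsilon$. By (4),

$$\varepsilon=u\cdot b_\varepsilon+\int\ell\,d\nu^\varepsilon\le(1+M)s_\varepsilon .$$

So the remainder in (6) is $o(s_\varepsilon)$.

In polar coordinates $y=\rho\omega$, regard $s_\varepsilon^{-1}|y|^2d\nu^\varepsilon$ as a measure on a compact set $[0,\rho_0]\times S^{k-1}$. Choose a sequence $\varepsilon\to0$ along which these measures converge weakly and $(a_\varepsilon,b_\varepsilon)/s_\varepsilon$ converges. The function $(e^{\rho z\cdot\omega}-1-\rho z\cdot\omega)/\rho^2$ is continuous, with value $(z\cdot\omega)^2/2$ at $\rho=0$. Hence (6), divided by $s_\varepsilon$, converges for every $z$ to a function of the form (5).

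The mass of the limit at $\rho=0$ gives $Q$, and the rest gives $|y|^2d\pi$. In particular $\pi=0$ if the supports shrink to $\{\mu_0\}$. By (4), all the measures are carried by the closed set $|u\cdot\omega|\le M\rho$, so $Qu=0$. The normalization gives $|\psi(0)|+|\nabla\psi(0)|+\Delta\psi(0)=1$, so $\psi\not\equiv0$.

By (6), $\psi$ vanishes at the common zeros, and on $\mathbb R^k$ it is nonpositive on $C$ and nonnegative off $C$. It is convex by (5). If it vanished at a point of the open set $C$, it would therefore vanish on all of $C$, and hence identically. □

PROOF OF NECESSITY IN THEOREM 2.1. We must show that $C$ is a convex quadric.

Let $L=R\cap(-R)$. Then $C=C_0+L$ and $K=K_0+L$, with $C_0,K_0\subset L^\perp$. By (3), $\nu_m$ is carried by $L^\perp$ when $m\in K_0$. So the conclusions of Lemma 2.2(ii) hold in $L^\perp$, and we may assume $L=\{0\}$. Then $\partial K$ contains no segment, since by the analyticity of $\beta$ it would contain a whole line.

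*Case* 1: $R\ne\{0\}$. The cone $R$ contains no line, so its dual cone $R^*=\{x:x\cdot v\ge0\text{ for all }v\in R\}$ has interior points. One of these lies in $R$. Otherwise separation would give $x\ne0$ with $x\cdot v\le0$ on $R$ and $x\cdot v\ge0$ on $R^*$. The second condition says $x\in R$, and the first then gives $x=0$.

Thus there is a unit vector $v_0\in R$ with $v_0\cdot v>0$ for all $v\in R\setminus\{0\}$. The caps $\{\mu\in\bar K:v_0\cdot\mu\le s\}$ have trivial recession cone, so they are compact. Hence $v_0\cdot\mu$ attains its minimum over $\bar K$ at a unique point $\mu_0$, where the outer normal is $u=-v_0$.

By (3), $\nu_{\mu_0-\varepsilon u}$ is carried by the cap with $s=v_0\cdot\mu_0+\varepsilon$. These caps shrink to $\{\mu_0\}$. So Lemma 2.3 applies with $\pi=0$, and $C$ is a convex quadric.

*Case* 2: $R=\{0\}$. Now $C$ and $K$ are bounded. If $k=1$, then $C$ is an interval and we are done, so let $k\ge2$. We show that $\partial C$ lies in a complex hypersurface of degree two.

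*Step* 1: *the hypersurface.* Fix $m_0\in K$. By convexity, $\partial C=\{x\in\mathbb R^k:f_{m_0}(x)=1\}$ and $\nabla f_{m_0}\ne0$ there. Near a point of $\partial C$, the complex hypersurface $\{f_{m_0}=1\}$ is thus the graph of a holomorphic function of $k-1$ coordinates, and $\partial C$ is the part of the graph over real arguments. Every $f_m-1$ vanishes on $\partial C$, and hence on the graph.

Let $\mathcal V$ be the union of the irreducible components of $\{f_{m_0}=1\}$ that meet $\partial C$. It is an analytic subset of $\mathbb C^k$ of pure dimension $k-1$, and it contains $\partial C$. By the identity theorem, every $f_m-1$ vanishes on $\mathcal V$. So does every $\psi$ supplied by Lemma 2.3.

Call a real unit vector $u$ *good* if both $u$ and $-u$ are regular values of the Gauss map of $\partial K$. By Sard's theorem, almost every $u$ is good. Fix a good $u$, let $\mu_0$ be the boundary point with outer normal $u$, and let $\psi$ be as in (5). The second fundamental form at $\mu_0$ is positive definite, and $\partial K$ is compact and contains no segment. So for some $\kappa>0$,

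$$\ell(y)\ge\kappa|y|^2\qquad\text{on }\partial K-\mu_0.\tag{7}$$

Write $z=z'+wu$, with $w\in\mathbb C$ and $z'\cdot u=0$. By (4), $\int\ell\,d\pi<\infty$. With $\gamma=b\cdot u+\int\ell\,d\pi$, formula (5) becomes

$$\psi(z'+wu)=a+b\cdot z'+z'^TQz'+\gamma w+\int\big(e^{z'\cdot y-w\ell}-1-z'\cdot y\big)\,d\pi.\tag{8}$$

*Step* 2: *for $x\in C$, the complex line $x+\mathbb Cu$ meets $\mathcal V$ in exactly two points.* The argument is the one that locates the root of the Laplace exponent of a Lévy process with one-sided jumps; see [2], Chapter VII. Put $d\pi_x=e^{x\cdot y}d\pi$. By (8),

$$\psi(x+wu)=\psi(x)+\gamma w-\int(1-e^{-w\ell})\,d\pi_x .$$

Choose $w_0>0$ with $x+w_0u\in\partial C$. Then

$$\gamma-\int\frac{1-e^{-w_0\ell}}{w_0}\,d\pi_x=-\frac{\psi(x)}{w_0}>0,\tag{9}$$

and in particular $\gamma>0$. For $\operatorname{Re}w\ge0$ and $w\ne w_0$,

$$\frac{\psi(x+wu)}{w-w_0}=\gamma-\int\!\!\int_0^1\ell\,e^{-\ell\{sw_0+(1-s)w\}}\,ds\,d\pi_x .$$

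The inner integral has modulus at most $(1-e^{-w_0\ell})/w_0$. By (9), the right-hand side is not zero.

So the only point of $\mathcal V$ on the line with $\operatorname{Re}w\ge0$ is $x+w_0u$. The same argument with $-u$ in place of $u$ gives exactly one point with $\operatorname{Re}w\le0$.

*Step* 3: *on $\mathcal V$, $w$ is bounded when $z'$ is bounded, and*

$$|\operatorname{Re}w|\le M'(1+|z'|^2).\tag{10}$$

Suppose $\operatorname{Re}w\ge0$. Split the integrand in (8) as

$$(e^{z'\cdot y}-1-z'\cdot y)e^{-w\ell}+(z'\cdot y)(e^{-w\ell}-1)+(e^{-w\ell}-1).$$

We have $|e^{-w\ell}-1|\le\min(2,|w|\ell)\le(2|w|\ell)^{1/2}$. By dominated convergence, the third term has integral $o(|w|)$ as $|w|\to\infty$. By (4), the second has integral $O(|z'||w|^{1/2})$. By (7), the integral of the first has modulus at most $|z'|^2J$, where

$$J=\int|y|^2\exp\{|z'||y|-\kappa|y|^2\operatorname{Re}w\}\,d\pi .$$

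Since $\psi=0$ on $\mathcal V$, it follows that

$$\gamma|w|\le O(1+|z'|^2)+O(|z'||w|^{1/2})+o(|w|)+|z'|^2J.\tag{11}$$

If $z'$ is bounded, so is $J$, and (11) bounds $w$. If $\operatorname{Re}w\ge|z'|^2/\kappa$, the exponent in $J$ is at most $1/4$, and (11) gives $|w|=O(1+|z'|^2)$. Otherwise $\operatorname{Re}w<|z'|^2/\kappa$, so (10) holds in either event. Replacing $u$ by $-u$ handles $\operatorname{Re}w\le0$.

*Step* 4: *$\mathcal V$ is algebraic.* By Step 3, the projection $z\mapsto z'$ is proper on $\mathcal V$. An analytic subset of $\mathbb C^{k-1}\times\mathbb C$ of pure dimension $k-1$ with proper projection is the zero set of a monic polynomial in $w$ whose coefficients are entire in $z'$ and whose discriminant is not identically zero ([5], Chapter 1).

The discriminant cannot vanish throughout the projection of $C$, which is an open subset of $\mathbb R^{k-1}$. So by Step 2 the degree in $w$ is two, and

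$$\mathcal V=\{(w-g_1(z'))^2=g_2(z')\}$$

with $g_1,g_2$ entire. Applying (10) to both roots gives $\operatorname{Re}g_1\le M'(1+|z'|^2)$ and

$$\operatorname{Re}g_2\le(\operatorname{Re}\sqrt{g_2})^2\le M'^2(1+|z'|^2)^2 .$$

By the Borel–Carathéodory inequality on complex lines through the origin, $g_1$ and $g_2$ are polynomials.

*Step* 5: *the degree.* Write $\mathcal V=\{P=0\}$, where $P$ is a polynomial without repeated factors, of total degree $j$. The set $\mathcal V$ does not depend on $u$, so we may now choose a good $u$ at which the leading form of $P$ is not zero. As a polynomial in $w$, $P(z'+wu)$ then has degree $j$, a constant leading coefficient, and a discriminant that is not identically zero. Step 2 gives $j=2$, as in Step 4.

Either the real or the imaginary part of $P$ is therefore a nonzero real polynomial $q$, of degree at most two, that vanishes on $\partial C$. Choose $x\in C$ with $q(x)\ne0$, and change sign if necessary so that $q(x)<0$. On each real line through $x$, $q$ has a root at each end of the chord of $C$. So on this line it has positive leading coefficient and is negative exactly on the chord. Hence $q$ is convex and $C=\{q<0\}$. □

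The next result shows what the theorem means for the regions used in practice.

COROLLARY 2.1. (i) *No UMP test exists if $K$ is not convex or if its boundary is not smooth. In particular, none exists for a box that restricts two or more coordinates.*

(ii) *Let $K=\{\mu:(D\mu)^TB(D\mu)<\delta^2\}$, where $D$ is $r\times k$ of rank $r$ and $B$ is positive definite. A UMP test exists if and only if $B\,D\Sigma D^T$ is a multiple of $I_r$.*

PROOF. Part (i) is contained in Lemma 2.2, and sufficiency in (ii) is Example 2.1. For necessity, make a linear transformation and remove $L$ as above. We may then take $\Sigma=I_r$ and $K=\{\sum\mu_i^2/a_i^2<1\}$, with $C$ bounded. The numbers $\delta^2/a_i^2$ are the eigenvalues of $B\,D\Sigma D^T$, and we must show that they are equal.

Suppose $a_1>a_2>0$. The entire function

$$H(z)=(2\pi)^{-r/2}\int_Ce^{z\cdot x-|x|^2/2}\,dx$$

satisfies $|H(z)|\le e^{O(|z|)}$, and it equals $\alpha e^{z\cdot z/2}$ on $\partial K$. This identity holds at $z=(a_1\cos t,a_2\sin t,0,\dots,0)$ for real $t$, and hence for complex $t$. At $t=is$, we have $z\cdot z\ge(a_1^2-a_2^2)\cosh^2s$, while $|z|=O(\cosh s)$. Letting $s\to\infty$ gives a contradiction. □

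REMARK 2.1. Taking $K$ open loses nothing. By continuity of power functions, a test has level $\alpha$ off $K$ exactly when it has level $\alpha$ off the interior $K^\circ$. If $K^\circ$ is empty, the constant test is UMP. Otherwise a UMP test exists if and only if $K^\circ$ has the form (2) and $K\subset\overline{K^\circ}$, because $\overline{K^\circ}=\{\beta\ge\alpha\}$.

REMARK 2.2. Example 2.2 does not extend to a completely unknown covariance matrix. Let $X\sim N(\mu,\Sigma)$ in $\mathbb R^r$, and let $S$ be an independent Wishart matrix with scale $\Sigma$ and at least $r$ degrees of freedom. *If $r\ge2$, there is no UMP test of $\mu^T\Sigma^{-1}\mu\ge\delta^2$.*

Indeed, a UMP test would have an invariant power function on the alternative. By completeness it would be almost invariant, and hence equivalent to an invariant test ([11], Section 6.5). So the UMP invariant $T^2$ test would be UMP. With $U=S+XX^T$, that test rejects when $X^TU^{-1}X<a$, for some $0<a<1$.

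Write $\Gamma=\Sigma^{-1}$ and $\eta=\Gamma\mu$, and fix an alternative $(\eta_0,\Gamma_0)$. The likelihood vanishes at infinity in the parameter space, so Lemma 2.1 applies. It gives a measure $\nu$ on the null hypothesis such that the continuous function

$$f(x,U)=\int\exp\{x\cdot(\eta-\eta_0)-\tfrac12\operatorname{tr}U(\Gamma-\Gamma_0)\}\,d\nu$$

equals $1$ at all points of the sample space with $x^TU^{-1}x=a$.

Let $P$ be nonnegative definite of rank $r-1$, and let $x$ not be orthogonal to its kernel. Then $(x,\ xx^T/a+sP)$ is such a point for every $s>0$. By uniqueness of Laplace transforms, $\operatorname{tr}P(\Gamma-\Gamma_0)=0$ for $\nu$-almost every $\Gamma$. When $r\ge2$, these matrices $P$ span the symmetric matrices, so $\Gamma=\Gamma_0$ $\nu$-a.e. Then $f$ does not depend on $U$, and so $f\equiv1$. This makes $\nu$ the unit mass at the alternative, a contradiction.

**3. Asymptotic optimality.** Let $X_1,\dots,X_n$ be an i.i.d. sample from $P_\theta$, where $\theta$ lies in an open set $\Omega\subset\mathbb R^k$. Assume the family is quadratic mean differentiable (q.m.d.) at $\theta_0$, with nonsingular information matrix $I(\theta_0)$. Let $Z_n$ be $n^{-1/2}$ times the sum of the scores at $\theta_0$, and put $Y_n=I^{-1}(\theta_0)Z_n$. Write $E_{n,h}$ for expectation under $\theta_0+hn^{-1/2}$, and let $Y\sim N(h,I^{-1}(\theta_0))$.

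As in [15], we rely on two facts from Le Cam's theory [9]; see [11], Sections 12.3 and 13.4. First, under $\theta_0+hn^{-1/2}$, $Y_n$ converges in distribution to $Y$. Second, for any tests $\phi_n$, every subsequence has a further subsequence along which

$$E_{n,h}\phi_n\to E_h\phi(Y)\qquad\text{for all }h,\tag{12}$$

for some test $\phi$.

3.1. *General equivalence regions.* Consider testing $\theta\in\Omega_{0,n}$ against $\theta\notin\Omega_{0,n}$. Let $K$ be a nonempty proper subset of $\mathbb R^k$ that is the interior of its closure. Say that the alternatives have *local limit* $K$ at $\theta_0$ if $\theta_0+hn^{-1/2}$ is eventually outside $\Omega_{0,n}$ for each $h\in K$, and eventually inside $\Omega_{0,n}$ for each $h\notin\bar K$. This covers both fixed and shrinking margins.

A sequence $\phi_n$ is *locally asymptotically level $\alpha$* if $\limsup_nE_{n,h}\phi_n\le\alpha$ for all $h\notin\bar K$. This follows from the condition $\limsup_n\sup_{\Omega_{0,n}}E_\theta\phi_n\le\alpha$ imposed in [15]. Such a sequence is *locally asymptotically UMP* if $\liminf_nE_{n,h}(\phi_n-\phi_n')\ge0$ for every $h\in K$ and every locally asymptotically level $\alpha$ sequence $\phi_n'$.

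THEOREM 3.1. *Suppose the alternatives have local limit $K$ at $\theta_0$. A locally asymptotically UMP sequence exists if and only if $K=\{h:P_h(Y\in C)>\alpha\}$ for some convex quadric $C$. In that case, every locally asymptotically level $\alpha$ sequence satisfies*

$$\limsup_{n\to\infty}E_{n,h}\phi_n\le P_h(Y\in C)\qquad\text{for all }h\in K,\tag{13}$$

*and $1\{Y_n\in C\}$ attains the bound.*

PROOF. If $\phi_n$ is locally asymptotically level $\alpha$, any limit $\phi$ in (12) has level $\alpha$ off $\bar K$. By continuity it has level $\alpha$ off $K$. When $K$ has the stated form, Theorem 2.1 therefore gives (13). The boundary of a convex set is a null set, so $P_{n,h}(Y_n\in C)\to P_h(Y\in C)$ for all $h$. This proves sufficiency.

Conversely, let $\phi_n$ be locally asymptotically UMP, let $\phi$ be a limit in (12), and fix $h\in K$. By Lemma 2.2(i), the most powerful test against $h$ in the normal problem is the indicator of a convex set $C_h$. The sequence $1\{Y_n\in C_h\}$ is locally asymptotically level $\alpha$, so $E_h\phi(Y)\ge P_h(Y\in C_h)$. Thus $\phi$ is UMP in the normal problem, and Theorem 2.1 applies. □

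3.2. *Shrinking margins for a vector parameter.* Let $g:\Omega\to\mathbb R^r$ be differentiable, with $r\times k$ derivative $\dot g$. Let $B(\theta)$ be a continuous, positive definite $r\times r$ matrix function, and take

$$\Omega_{0,n}=\{\theta:g(\theta)^TB(\theta)g(\theta)\ge\delta^2/n\}.$$

Put $V=\dot gI^{-1}\dot g^T$ and $\lambda=r^{-1}\operatorname{tr}(BV)$, both functions of $\theta$. Given an estimator $\hat\theta_n$, put $\hat\lambda_n=\lambda(\hat\theta_n)$, and let $\phi_n^*$ reject when

$$n\,g(\hat\theta_n)^TB(\hat\theta_n)g(\hat\theta_n)<\hat\lambda_n\,c_r(\delta^2/\hat\lambda_n).$$

THEOREM 3.2. *Suppose $g(\theta_0)=0$ and $\dot g(\theta_0)$ has rank $r$. In* (i) *and* (ii), *the functions $\dot g$, $B$, $V$ and $\lambda$ are evaluated at $\theta_0$.*

(i) *A locally asymptotically UMP sequence exists at $\theta_0$ if and only if*

$$BV=\lambda I_r.\tag{14}$$

(ii) *Under* (14), *every locally asymptotically level $\alpha$ sequence satisfies*

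$$\limsup_{n\to\infty}E_{n,h}\phi_n\le G_r\big(c_r(\delta^2/\lambda);\ (\dot gh)^TV^{-1}\dot gh\big)\tag{15}$$

*whenever $(\dot gh)^TB\dot gh<\delta^2$. If $I$ and $\dot g$ are continuous at $\theta_0$ and $n^{1/2}(\hat\theta_n-\theta_0)=Y_n+o_{P_{\theta_0}^n}(1)$, then $\phi_n^*$ is locally asymptotically level $\alpha$ and attains the bound.*

(iii) *Suppose that $I$ and $\dot g$ are continuous and of full rank throughout $\Omega$, and that* (14) *holds at every zero of $g$. Suppose also that, whenever $\theta_n\to\theta\in\Omega$, the distribution of $n^{1/2}(\hat\theta_n-\theta_n)$ under $\theta_n$ converges to $N(0,I^{-1}(\theta))$. Then, for every compact $S\subset\Omega$,*

$$\limsup_{n\to\infty}\ \sup_{\theta\in S\cap\Omega_{0,n}}E_\theta\phi_n^*\le\alpha .$$

PROOF. Since $n^{1/2}g(\theta_0+hn^{-1/2})\to\dot gh$, the local limit is $K=\{h:(\dot gh)^TB\dot gh<\delta^2\}$. So (i) follows from Theorems 2.1 and 3.1 and Corollary 2.1(ii). Under (14) we have $B=\lambda V^{-1}$, and (15) follows from (13) and Example 2.1.

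By contiguity and the delta method, $n^{1/2}g(\hat\theta_n)$ converges in distribution to $N(\dot gh,V)$ under $\theta_0+hn^{-1/2}$. Also, $B(\hat\theta_n)\to B$ and $\hat\lambda_n\to\lambda$ in probability. Hence $E_{n,h}\phi_n^*$ converges to the right-hand side of (15) for every $h$. This limit is at most $\alpha$ off $K$, which proves (ii).

For (iii), it suffices to consider sequences $\theta_n\in\Omega_{0,n}$ converging to some $\theta\in S$. Under $\theta_n$, the vector $n^{1/2}\{g(\hat\theta_n)-g(\theta_n)\}$ is asymptotically $N(0,V(\theta))$. Moreover, $B(\hat\theta_n)\to B(\theta)$ and $\hat\lambda_n\to\lambda(\theta)>0$ in probability.

Pass to a subsequence along which either $n^{1/2}|g(\theta_n)|\to\infty$ or $n^{1/2}g(\theta_n)\to v\in\mathbb R^r$. In the first case the rejection probability tends to zero. In the second, $g(\theta)=0$ and $v^TB(\theta)v\ge\delta^2$. The rejection probability then tends to $G_r(c_r(\delta^2/\lambda);v^TBv/\lambda)\le\alpha$, with $B$ and $\lambda$ evaluated at $\theta$. □

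EXAMPLE 3.1 (*Choice of margin*). If $r=1$ and $B=1$, then (14) always holds, with $\lambda=V$. Part (ii) becomes Theorem 3.1 of [15], and $\phi_n^*$ is the test given there, which generalizes that of Anderson and Hauck [1]. That theorem asserts only pointwise control of the level. Part (iii) gives conditions for uniform control on compact sets.

For any $r$, the choice $B=V^{-1}$ satisfies (14). So for a Mahalanobis margin, the test that rejects when the Wald statistic is below $c_r(\delta^2)$ is locally asymptotically UMP, with no invariance or unbiasedness restriction on its competitors.

For the Euclidean margin $B=I_r$, such a sequence exists exactly when $V(\theta_0)$ is a multiple of the identity. For the region $\max_i|g_i(\theta)|<\delta n^{-1/2}$ with $r\ge2$, the local limit has corners. By Theorem 3.1 and Corollary 2.1(i), a locally asymptotically UMP sequence then never exists.
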